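\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\prt}{\partial}
\newcommand{\ol}{\overline}
\newcommand{\n}{\mathbf{n}}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Boundary hitting by mirror couplings]{Simultaneous boundary hitting by mirror couplings\\ in wedges and convex polygons}
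\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
(i) A pair of smooth boundary points is accessible to mirror coupled reflected Brownian motions exactly when the normal at one point makes an acute angle with the mirror image of the normal at the other. (ii) For wedges of every angle in $(0,2\pi)$, we find all starting points from which the processes can reach the two sides together, at different distances from the vertex. (iii) In a convex polygonal domain with at least three edges, the processes can reach the boundary together in an asymmetric position from every pair of starting points, unless the initial mirror is an axis of symmetry, or the domain is a rectangle or a half-strip with a side parallel to the mirror.
\end{abstract}

\maketitle

\section{Introduction}

This paper contains three theorems about the times when both members of a mirror coupling of reflected Brownian motions are on the boundary. The coupling originates in \cite{BK}, was constructed rigorously in \cite{AB1}, and has been applied to Neumann eigenfunctions in \cite{BB,AB1,AB2,B1}. In a polygon it can be assembled from half-plane couplings for as long as the processes visit the boundary one at a time. That this procedure can break down was asserted in \cite{B1} and proved by Burdzy in \cite[Thm.~3.2]{B2}. He showed that in a wedge of angle less than $\pi/2$ there exist starting points from which, with positive probability, the processes arrive at the two sides together, at different distances from the vertex. We know of no later improvement of that result.

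Our first theorem is local and holds in every dimension. It says that one number, the inner product of a normal vector with the mirror image of the other normal vector, decides whether a pair of boundary points can be hit. The distances of the two processes from the boundary form a reflected process in a quadrant, and this number is its correlation. The question is therefore close to the corner problem solved by Varadhan and Williams \cite{VW} for constant coefficients and by Delarue \cite{D} for diffusions in a square. Here the correlation is not a function of the two distances, and we give a direct proof that includes the critical case. As a corollary, balls are the only bounded $C^2$ domains in which asymmetric simultaneous hitting is impossible.

The second theorem settles the problem of \cite{B2} for all angles $\alpha\in(0,2\pi)$ and all starting points $x,y$. The condition $|x|\ne|y|$ is necessary. For $\alpha>\pi/2$, $\alpha\neq\pi$, it is also sufficient. For $\alpha\le\pi/2$ one needs in addition that the line through $x$ and $y$ make an angle greater than $\pi/4$ with the axis of the wedge.

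The last theorem is the main one. It gives the corresponding classification in every convex polygonal domain with at least three edges, bounded or not. The half-plane construction breaks down with positive probability in all such domains, and it does so from all starting points except those protected by an evident symmetry.

\section{Mirror couplings}

\subsection{Mirror couplings in Euclidean domains}

Let $D\subset\R^d$, $d\ge2$, be open and connected. Let $\Gamma$ be the set of points of $\prt D$ near which $D$ is, in some orthonormal coordinates, the region above the graph of a $C^2$ function, and let $\n$ be the inward unit normal on $\Gamma$. Put
\[
\calX=\{(x,y)\in(D\cup\Gamma)^2:x\ne y\},\qquad \Sigma=\calX\cap(\Gamma\times\Gamma).
\]
For $x\ne y$ let $m=(x-y)/|x-y|$ and $R_{x,y}v=v-2(v\cdot m)m$. The \emph{mirror} of $(x,y)$ is the perpendicular bisector $M$ of the segment $[x,y]$. The reflection in $M$ is denoted by $\calS_M$; its linear part is $R_{x,y}$. We drop the subscripts when they are clear.

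Given a Brownian motion $B$, the \emph{mirror coupling} is the $\calX$-valued solution of
\begin{equation}\label{sde}
dX_t=dB_t+\n(X_t)\,dL^X_t,\qquad dY_t=R_{X_t,Y_t}\,dB_t+\n(Y_t)\,dL^Y_t ,
\end{equation}
where $L^X$ and $L^Y$ are continuous, non-decreasing, and increase only when $X$, respectively $Y$, is in $\Gamma$; see \cite{AB1}. A normally reflected equation with bounded Lipschitz coefficients has a unique strong solution in a domain satisfying uniform exterior sphere and interior cone conditions \cite{LS,Sa}. This applies locally to $D\times D$. Hence \eqref{sde} has a unique solution, which is strong Markov, up to the time $\zeta$ at which it leaves all compact subsets of $\calX$. In wedges and polygons the vertices are not visited, so $\zeta$ is the time when $X$ and $Y$ meet. We write $\P_{x,y}$ for the law of the solution starting from $(x,y)$, and set
\[
T=\inf\{t<\zeta:(X_t,Y_t)\in\Sigma\},\qquad \inf\emptyset=\infty .
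\]
For $(a,b)\in\Sigma$ define
\begin{equation}\label{rho}
\rho(a,b)=\n(a)\cdot R_{a,b}\,\n(b)=\n(a)\cdot\n(b)-2(\n(a)\cdot m)(\n(b)\cdot m).
\end{equation}
We call $(a,b)$ \emph{symmetric} if $\rho(a,b)=1$, that is, if the reflection that exchanges $a$ and $b$ also exchanges their normals. Otherwise $(a,b)$ is \emph{asymmetric}.

\begin{remark}
In a convex polygonal domain, the construction of \cite[Sect.~3.3]{B2} uses the half-plane coupling associated with the edge visited last. In polar coordinates centered where the line of that edge meets the mirror, the two radial parts agree and the angular martingale parts are opposite. So each stage solves \eqref{sde}. The construction ends at a time $S_\infty$, when both processes are on the boundary or the switches between edges accumulate. Since vertices are not visited, both processes are on the boundary in the latter case too. Thus the two constructions agree in law up to $S_\infty$, and $S_\infty=T$ unless the processes have already met. The harmless cases listed in \cite[Rem.~3.1]{B2} are coalescence and symmetric pairs.
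\end{remark}

\subsection{Which pairs of boundary points can be hit?}

\begin{theorem}\label{local}
(i) For all distinct $x,y\in D$, $\P_{x,y}$-a.s., there is no $t<\zeta$ such that $(X_t,Y_t)\in\Sigma$ and $\rho(X_t,Y_t)\le0$.

(ii) If $(a,b)\in\Sigma$ and $\rho(a,b)>0$ then, for every $\eps>0$,
\[
\P_{x,y}\big(T<\eps,\ |X_T-a|+|Y_T-b|<\eps\big)\to1\quad\text{as $(x,y)\to(a,b)$ in $\calX$}.
\]
\end{theorem}

\begin{proof}
\emph{Step 1}.
Fix $(a,b)\in\Sigma$. The signed distance $\delta$ from $\prt D$, positive in $D$, is $C^2$ near $\Gamma$, with $|\nabla\delta|=1$ there and $\nabla\delta=\n$ on $\Gamma$. Let $V\subset\R^{2d}$ be a small ball centered at $(a,b)$. On $\ol V$ put
\[
z_1=\delta(x),\quad z_2=\delta(y),\quad r=(z_1^2+z_2^2)^{1/2},\quad \rho=\nabla\delta(x)\cdot R_{x,y}\nabla\delta(y).
\]
This extension of $\rho$ is Lipschitz, and $\Sigma\cap V=\{r=0\}\cap V$. Let $Z^1=\delta(X)$, $Z^2=\delta(Y)$, $L^1=L^X$ and $L^2=L^Y$. While $(X,Y)\in V$, It\^o's formula gives
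\begin{equation}\label{quad}
dZ^i=dW^i+b^i\,dt+dL^i,\qquad Z^i\ge 0,\qquad Z^i\,dL^i=0,
\end{equation}
where the $b^i$ are bounded and the $W^i$ are local martingales with $d\langle W^i\rangle=dt$ and $d\langle W^1,W^2\rangle=\rho\,dt$. Below, $C$ denotes constants that may change from line to line.

\medskip\noindent
\emph{Step 2}.
We prove (ii). Shrink $V$ so that $\rho\ge\rho_0>0$ on $V$. On the quadrant $\{z_1,z_2\ge0\}$ let
\[
\calL_\rho=\tfrac12(\prt_1^2+\prt_2^2)+\rho\,\prt_1\prt_2,\qquad h(z)=z_1^2z_2^2/r^4 .
\]
Then $r^2\calL_\rho\log r=-2\rho z_1z_2/r^2$. The function $r^2\calL_\rho h$ is homogeneous of degree $0$ and equals $1$ on the axes. Choose $\eta>0$ so that it is at least $1/2$ when $z_1z_2\le\eta r^2$ and $|\rho|\le1$. Then choose $\gamma>0$ so that $\gamma r^2|\calL_\rho h|\le\rho_0\eta$ everywhere. The function $F=\log r-\gamma h$ satisfies
\[
r^2\calL_\rho F\le-\min(\gamma/2,\rho_0\eta)=:-2c\quad\text{for }\rho\in[\rho_0,1],\qquad |\nabla F|\le C/r .
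\]
For $\Phi=e^{\kappa F}$, which is comparable to $r^\kappa$ and at most $r^\kappa$, we obtain
\[
\calL_\rho\Phi+b^1\prt_1\Phi+b^2\prt_2\Phi\le\kappa\Phi r^{-2}(-2c+C\kappa+Cr).
\]
Fix a small $\kappa\in(0,1)$ and shrink $V$ again, so that the right hand side is at most $-1$ on $V\setminus\Sigma$. Since $\Phi$ is even in each variable, $\prt_i\Phi=0$ when $z_i=0$, and the local times do not contribute to $\Phi(Z)$.

Let $\sigma$ be the minimum of $T$ and the exit time from $V$. Stopping when $r\le1/k$ and letting $k\to\infty$ gives $\E_{x,y}\sigma\le r(x,y)^\kappa$. By \eqref{quad} and Skorokhod's lemma, $L^i_\sigma\le\sup_{t\le\sigma}|W^i_t|+C\sigma$. So \eqref{sde} and Doob's inequality yield
\[
\E_{x,y}\sup_{t\le\sigma}\big(|X_t-x|+|Y_t-y|\big)\le C\big((\E_{x,y}\sigma)^{1/2}+\E_{x,y}\sigma\big).
\]
As $(x,y)\to(a,b)$, both $\sigma$ and the displacement tend to $0$ in probability. In particular $\P_{x,y}(\sigma=T)\to1$, and (ii) follows.

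\medskip\noindent
\emph{Step 3}.
We prove (i). Suppose that $\rho(a,b)\le0$ and let $N=\{\xi\in\Sigma\cap\ol V:\rho(\xi)\le0\}$, a compact set. By \cite[Ch.~VI, Thm.~2]{St} there is a smooth function $\Lambda$ on the complement of $N$, comparable to $\dist(\cdot,N)$, with $|\nabla\Lambda|\le C$ and $|\nabla^2\Lambda|\le C/\Lambda$. On $(\calX\cap V)\setminus N$ put
\[
\Psi=\Lambda+(z_1+z_2)\sup|\nabla\Lambda|,\qquad G=r^2+\Psi^4 .
\]
Since $0\le z_i\le\dist(\cdot,N)$, the function $\Psi$ is comparable to $\dist(\cdot,N)$. Hence $|\nabla\Psi|\le C$, $|\nabla^2\Psi|\le C/\Psi$ and, because $\rho$ is Lipschitz, $\rho\le C\Psi$. The derivative of $\Psi$ is non-negative in the direction $(\n(x),0)$ when $x\in\Gamma$, and in the direction $(0,\n(y))$ when $y\in\Gamma$. It follows that $G(X,Y)$ is the sum of a non-decreasing process, a drift $\int\beta\,dt$, and a local martingale with quadratic variation $\int q\,dt$. Using $r\le G^{1/2}$ and $\Psi\le G^{1/4}$, we get
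\begin{align*}
\beta&\ge2-Cr-C\Psi^2\ge2-CG^{1/2},\\
q&\le4r^2+8\rho z_1z_2+C(r\Psi^3+\Psi^6)\le4G+CG^{5/4}.
\end{align*}
Let $\varphi(g)=-\int_g^1s^{-1}\exp(s^{1/8})\,ds$. This function is increasing and $\varphi(0+)=-\infty$. For small $G$,
\begin{align*}
\beta\varphi'(G)+\tfrac12q\varphi''(G)
&=\varphi'(G)\Big(\beta-\frac q{2G}\big(1-\tfrac18G^{1/8}\big)\Big)\\
&\ge\varphi'(G)\big(\tfrac14G^{1/8}-CG^{1/4}\big).
\end{align*}
So for some $g_0>0$, $\varphi(G)$ is a local submartingale until the coupling hits $N$ or leaves $V'=V\cap\{G<g_0\}$, where we set $G=0$ on $N$. If the initial value of $G$ is $G_0\in(g,g_0)$, optional stopping shows that $G$ reaches $g$ before the exit from $V'$ with probability at most
\[
\frac{\varphi(g_0)-\varphi(G_0)}{\varphi(g_0)-\varphi(g)}.
\]
This tends to $0$ as $g\downarrow0$. Thus, starting in $V'\setminus N$, the coupling does not hit $N$ before leaving $V'$.

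The set $\{\xi\in\Sigma:\rho(\xi)\le0\}$ is closed in $\calX$ and is covered by countably many of the relatively open sets $V'$. If it is hit, then the path stays in one of these sets from some earlier rational time up to the first hit. By the Markov property this has probability zero.
\end{proof}

\begin{corollary}
Let $D\subset\R^d$ be a bounded $C^2$ domain. There exist $x,y\in D$ with $\P_{x,y}(T<\infty,\ \rho(X_T,Y_T)<1)>0$ if and only if $D$ is not a ball.
\end{corollary}

\begin{proof}
In a ball $\rho\equiv1$. By Theorem \ref{local}(ii), it remains to show that $D$ is a ball if $\rho$ takes no value in $(0,1)$.

Fix $a\in\prt D$ and a component $\Gamma'$ of $\prt D$. The set $\Gamma'\setminus\{a\}$ is connected, so if the supremum of $\rho(a,\cdot)$ on it is $1$, then $\rho(a,\cdot)\equiv1$ there. The gradient of the function $b\mapsto\n(a)\cdot(b-a)/|b-a|^2$ is $R_{a,b}\n(a)/|b-a|^2$, which is then normal to $\Gamma'$. So this function is constant on $\Gamma'\setminus\{a\}$, and $\Gamma'$ lies in a sphere or a hyperplane through $a$. Being a compact hypersurface without boundary, $\Gamma'$ is a sphere through $a$.

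This applies to the component containing $a$, because $\rho(a,b)\to1$ as $b\to a$. If $\prt D$ were disconnected, take a closest pair $a,b$ on different components. Then $\n(a)=-\n(b)=\pm m$, so $\rho(a,b)=1$. The component of $b$ would therefore contain $a$, which is absurd.
\end{proof}

\subsection{Mirror motion in polygons}\label{motion}

From now on $d=2$, the plane is identified with $\C$, and $\prt D$ consists of finitely many segments, rays or lines. An \emph{edge} does not include its endpoints, and $\ell_e$ is the line containing the edge $e$. We use two deterministic motions of a pair in $\calX$.

In a \emph{slide} the mirror stays fixed and the two points move symmetrically along piecewise $C^1$ paths. Both are in $D$, except possibly at the first and last instants.

In a \emph{push} at $z\in e$, one point stays at $z$ and the other, the \emph{free point} $w$, follows the equation $\dot w=-R_{z,w}\n(z)$. It stays in $D$, except possibly at the last instant. The point $h$ where the mirror meets $\ell_e$ is called the \emph{hinge}. The mirror reflects the circle with center $h$ through $z$ onto itself, reversing its orientation. Hence $w$ runs along this circle at unit speed, in the sense opposite to that given by $-\n(z)$ at $z$, and the mirror rotates about $h$. If the mirror is parallel to $e$ then $\dot w=\n(z)$ and the mirror is translated. In this case the hinge is the point at infinity of $\ell_e$.

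A \emph{route} is a finite concatenation of slides and pushes that does not visit $\Sigma$ before its last instant. The next lemma rests on the easy half of the support theorem (see \cite{DP,RW}); we include the proof.

\begin{lemma}\label{route}
Suppose that a route leads from $(x,y)$ to a pair $(a,b)\in\Sigma$ with $\rho(a,b)>0$. Then $\P_{x,y}(T<\infty,\ (X_T,Y_T)\in O)>0$ for every neighborhood $O$ of $(a,b)$.
\end{lemma}

\begin{proof}
Stop the route shortly before its end, obtaining a path $(x_s,y_s)$, $0\le s\le s_0$, in $\calX\setminus\Sigma$. By Theorem \ref{local}(ii) we may assume that the event in question has probability at least $1/2$ from all starting pairs near $(x_{s_0},y_{s_0})$. The path satisfies
\[
\dot x=c+\lambda\,\n(x),\qquad \dot y=R_{x,y}c+\mu\,\n(y),
\]
with bounded $c$. Indeed, take $(c,\lambda,\mu)=(\dot x,0,0)$ in a slide, $(-\n(x),1,0)$ in a push at $x$, and $(-R\n(y),0,1)$ in a push at $y$.

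Let $\eps>0$ be small. The closed $\eps$-neighborhood of the path in $\ol D\times\ol D$ is then a compact subset of $\calX\setminus\Sigma$. Since the edges are flat and the path avoids the vertices, $(p-q)\cdot\n(q)\ge0$ whenever $p\in\ol D$, $q\in\Gamma$, $|p-q|\le\eps$, and one of $p,q$ is of the form $x_s$ or $y_s$.

For $\eta>0$, Girsanov's theorem gives an equivalent probability measure under which
\[
B_{\eta^2s}=\eta B'_s+\int_0^sc_u\,du,\qquad s\le s_0,
\]
with $B'$ a Brownian motion. Let $\Delta_s=(X,Y)_{\eta^2s}-(x_s,y_s)$, stopped when $|\Delta_s|=\eps$. In It\^o's formula for $|\Delta|^2$ all four reflection terms are non-positive, and $R$ is Lipschitz near the path. So under the new measure
\[
\E|\Delta_s|^2\le C\eta^2+C\int_0^s\E|\Delta_u|^2du,
\]
and Gronwall's lemma gives $\E|\Delta_{s_0}|^2\le C\eta^2$. For small $\eta$, the event $\{\sup_{s\le s_0}|\Delta_s|<\eps\}$ thus has positive probability under both measures. On this event $T>\eta^2s_0$, and the Markov property at time $\eta^2s_0$ completes the proof.
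\end{proof}

Suppose now that $D$ is convex. Let $M$ be a line meeting $D$; we call $M\cap\ol D$ its \emph{chord}. The set $\ol D\cap\calS_M\ol D$ is convex with non-empty interior. Hence any two pairs in $\calX$ with mirror $M$, whose first points are on the same side of $M$, are joined by a slide.

Adapting a term from \cite{AB2}, we say that $z\in\Gamma$ is \emph{active} for $M$ if $\calS_Mz\in D$. After a slide one can push at any active point $z$, and the mirror then moves away from $z$.

Let $h$ be an endpoint of the chord. Near $h$ the domain is a sector (a half-disc if $h\in\Gamma$), which $M$ divides into two angles. If these are unequal, the points close to $h$ on the edge bounding the smaller angle are active. A push at such a point rotates $M$ about $h$, and it can be continued until $M$ bisects the sector. We call this \emph{turning $M$ about $h$}. If $h\in\Gamma$, the final position is perpendicular to the edge.

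\section{Wedges}

Let $\alpha=2\theta\in(0,2\pi)$ and
\[
D=\{re^{i\phi}:r>0,\ |\phi|<\theta\},\qquad e_\pm=e^{\pm i\theta},\qquad E_\pm=\{re_\pm:r>0\}.
\]
The inward normal on $E_\pm$ is $\n_\pm=\mp ie_\pm$. Let
\[
A_+=\{T<\infty,\ X_T\in E_+,\ Y_T\in E_-,\ |X_T|\ne|Y_T|\}.
\]
Define $A_-$ by exchanging $E_+$ and $E_-$, and let $A=A_+\cup A_-$. In this notation, \cite[Thm.~3.2]{B2} says that if $\alpha<\pi/2$ then $\P_{x,y}(A_-)>0$ for some $x,y$.

\begin{theorem}\label{wedge}
Let $x,y\in D$ be distinct. If $|x|=|y|$ then $\P_{x,y}(A)=0$. If $|x|\ne|y|$ then the following hold.

(i) For $\alpha\le\pi/2$, $\P_{x,y}(A)>0$ if and only if $|\Im(x-y)|>|\Re(x-y)|$.

(ii) For $\alpha>\pi/2$, $\P_{x,y}(A)>0$, with one exception: $\P_{x,y}(A)=0$ if $\alpha=\pi$ and $x-y$ is real.

(iii) Suppose that $\alpha\le\pi$ and $|x|>|y|$, and let $\omega=\arg(x-y)\in(-\pi,\pi]$. Then $\P_{x,y}(A_+)>0$ if and only if
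\[
\omega>\begin{cases}\pi/4,&\alpha\le\pi/2,\\ (\alpha-\pi)/2,&\pi/2<\alpha\le\pi .\end{cases}
\]
\end{theorem}

\begin{proof}
\emph{Step 1}.
For $a,b>0$ we have $ae_+-be_-=(a-b)\cos\theta+i(a+b)\sin\theta$. If $\psi$ is the argument of this number, \eqref{rho} gives $\rho(ae_+,be_-)=-\cos2\psi$. Hence
\begin{equation}\label{crit}
\rho(ae_+,be_-)>0\iff|a-b|\,|\cos\theta|<(a+b)\sin\theta .
\end{equation}

Let $\calE$ be the positive local martingale on $[0,\zeta)$ with $\calE_0=1$ and $d\calE=\calE\,dH$, where $dH=2m\cdot dB/|X-Y|$. By \eqref{sde},
\[
d(X-Y)=(X-Y)\,dH+\n(X)\,dL^X-\n(Y)\,dL^Y.
\]
So $U=(X-Y)/\calE$ has finite variation, and
\begin{equation}\label{U}
dU=\calE^{-1}\big(\n(X)\,dL^X-\n(Y)\,dL^Y\big).
\end{equation}
This holds in any domain; compare the equation for $m$ in \cite{AB1,AB2}.

Let $Q=|X|^2-|Y|^2$. In a wedge $z\cdot\n(z)=0$ on $\Gamma$, and $X-RY=mQ/|X-Y|$. Therefore $dQ=2(X-RY)\cdot dB=Q\,dH$, that is, $Q=Q_0\calE$. So the sign of $|X_t|-|Y_t|$ is constant on $[0,\zeta)$. This proves the first assertion. It also shows that the condition $|X_T|\ne|Y_T|$ is automatic when $|x|\ne|y|$. Since $(Y,X)$ is again a mirror coupling, we assume from now on that $|x|>|y|$. Then
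\begin{equation}\label{out}
X_t\cdot U_t>0,\qquad t<\zeta .
\end{equation}
For $\alpha\le\pi$, it follows that $\omega_t=\arg U_t$ satisfies $|\omega_t|<\theta+\pi/2$.

\medskip\noindent
\emph{Step 2}.
We prove necessity in (iii). In each case we find a vector $f$ such that $f\cdot U$ does not increase while it is positive. Then $f\cdot U_0\le0$ implies that $f\cdot U_t\le0$ for all $t<\zeta$.

Let $\alpha\le\pi/2$ and $f=e^{3\pi i/4}$. We have $f\cdot U_t>0$ exactly when $\omega_t\in(\pi/4,3\pi/4)$. At such times $U\cdot\n_+<0<U\cdot\n_-$, so by convexity $Y\notin E_+$ and $X\notin E_-$. Since $f\cdot\n_+<0\le f\cdot\n_-$, \eqref{U} shows that $f\cdot U$ does not increase. Thus $\omega\le\pi/4$ implies that $\omega_t\le\pi/4$ for all $t$. But on $A_+$ we have $\Im U_T>0$, and a.s.\ $-\cos2\omega_T>0$ by Theorem \ref{local}(i). So $\omega_T>\pi/4$, and $\P_{x,y}(A_+)=0$.

Let $\pi/2<\alpha\le\pi$ and $f=e_+=e_-\cos\alpha+\n_-\sin\alpha$. Since $f\cdot\n_+=0\le f\cdot\n_-$, the process $f\cdot U$ can increase only when $X\in E_-$. At such times $U\cdot e_->0$ by \eqref{out} and $U\cdot\n_-\le0$ by convexity, so $f\cdot U<0$. If $\omega\le\theta-\pi/2$ then $f\cdot U_0\le0$, and hence $f\cdot U_t\le0$ for all $t$. But $f\cdot U_T>0$ on $A_+$, by \eqref{out}.

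\medskip\noindent
\emph{Step 3}.
In this step $\alpha$ is arbitrary. Suppose that the mirror $M$ of a pair contains a ray $\{q+te^{i\beta}:t\ge0\}\subset D$ with $|\beta|<\theta$, and that the pair can be slid arbitrarily close to $(q,q)$. We claim that a route leads to a pair with $\rho>0$, in which the point that started to the left of the ray is on $E_+$ and the other is on $E_-$.

The ray is at a positive distance from $\prt D$. So we can slide the two points along it, close to each other, until they are on the circle with center $q$ and a large radius $r$. This circle surrounds the vertex and meets $D$ in a single arc. Seen from $q$, the ends of the arc have directions $\pm\theta+o(1)$ as $r\to\infty$. Slide the points apart along the arc until one of them reaches $\prt D$. If both do, at $ae_+$ and $be_-$, then $|a-r|\le|q|$ and $|b-r|\le|q|$. So \eqref{crit} holds for large $r$.

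Otherwise, by symmetry, we may suppose that the left point arrives first, at $ae_+$. For large $r$ this forces $\beta\ge0$. Then $0<\theta-\beta<\pi$, so $M$ meets the line $\R e_+$ at a point $he_+$, where $h\in\R$ does not depend on $r$. Push at $ae_+$. For large $r$, the circle with center $he_+$ and radius $a-h$ surrounds the vertex. The free point runs clockwise along it, inside $D$, until it reaches some $be_-\in E_-$. Since $|be_--he_+|=a-h$, we have $|a-b|\le2|h|$, and again \eqref{crit} holds for large $r$.

\medskip\noindent
\emph{Step 4}.
We prove sufficiency in (iii). By Lemma \ref{route}, it is enough to find a route to a pair in $E_+\times E_-$ with $\rho>0$.

If $\omega>\pi/2-\theta$, then $\beta=\omega-\pi/2$ satisfies $|\beta|<\theta$. The ray from $q=(x+y)/2$ in the direction $e^{i\beta}$ lies in $M\cap D$ and has $x$ on its left, so Step 3 applies.

Suppose that $\alpha\le\pi/2$ and $\pi/4<\omega\le\pi/2-\theta$. Then $\theta<\omega<\pi/2$, so there are $a>b>0$ with $\arg(ae_+-be_-)=\omega$. The mirror of $(ae_+,be_-)$, like $M$, has the form $\{z:z\cdot e^{i\omega}=p\}$ with $p>0$. After scaling $a$ and $b$ by a common factor, the two mirrors coincide. A slide then leads to $(ae_+,be_-)$, where $\rho=-\cos2\omega>0$.

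Finally, suppose that $\pi/2<\alpha<\pi$ and $\theta-\pi/2<\omega\le\pi/2-\theta$. Then $\cos(\omega-\theta)>0$, so $M$ crosses $E_+$. Turn $M$ about the crossing point. The mirror is never parallel to $E_+$, so the argument of the difference of the two points tends to $\theta$. Since $\theta>\pi/2-\theta$, we can stop when it exceeds $\pi/2-\theta$ and apply the first case.

This proves (iii). Complex conjugation exchanges $A_+$ and $A_-$ and changes the sign of $\omega$. So (i), and (ii) for $\alpha\le\pi$, follow from (iii).

\medskip\noindent
\emph{Step 5}.
Let $\alpha>\pi$. Then $K=\C\setminus D$ is a closed convex cone with $-1$ in its interior. We verify the hypothesis of Step 3 for an arbitrary pair $(x,y)$; Lemma \ref{route} then finishes the proof.

Suppose that $M\cap K=\emptyset$. Then $K$ lies on one side of $M$. Since $-1$ is interior to $K$, the positive real direction leads from that side towards $M$. Move whichever of the two points is on that side in this direction. It stays in $D$ because $K+(-\infty,0]\subset K$, and its mirror image stays in the other half-plane, which is contained in $D$. The pair approaches $(q,q)$ for some $q\in M$. One of the two rays of $M$ from $q$ has $|\beta|\le\pi/2<\theta$.

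Suppose that $q_0\in M\cap K$. By the convexity of $K$, the points $q_0+t(x-q_0)$ and $q_0+t(y-q_0)$ are in $D$ for all $t\ge1$. For large $t$ they lie on a circle centered at $q_0$ that surrounds the vertex, and hence meets $D$ in a single arc. Slide them towards each other along this arc. They approach a point $q=q_0+re^{i\beta}\in M\cap D$. The ray from $q$ in the direction $e^{i\beta}$ lies in $D$, again by convexity. Finally $e^{i\beta}\notin K$, because $K+K\subset K$ and $q\notin K$. So we may take $|\beta|<\theta$.
\end{proof}

\begin{remark}\label{strip}
(i) Theorem \ref{local} and \eqref{crit} identify the possible hitting positions. For $\alpha<\pi/2$, the ratio of the larger of $|X_T|,|Y_T|$ to the smaller is a.s.\ less than $\tan(\pi/4+\alpha/2)$ on $A$, and this constant cannot be lowered. For $\pi/2\le\alpha\le3\pi/2$ there is no restriction on the ratio.

(ii) In the strip $\{|\Im z|<1\}$, we have $\P_{x,y}(T<\infty,\ \rho(X_T,Y_T)<1)>0$ if and only if $0<|\Re(x-y)|<|\Im(x-y)|$. Indeed, pairs on the same edge are symmetric, and for pairs on opposite edges $\rho=-\cos2\psi$, where $\psi$ is the argument of the difference. If the condition holds, a slide leads to a pair with $0<\rho<1$. Conversely, \eqref{U} shows that $\Re U$ is constant and $|\Im U|$ is non-increasing. So if the condition fails, every pair in $\Sigma$ visited by the coupling has $\rho=1$ or $\rho\le0$, and the latter is excluded by Theorem \ref{local}(i).
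\end{remark}

\section{Convex polygons}

A convex polygonal domain with fewer than three edges is a half-plane, where all boundary pairs are symmetric, or a strip, or a wedge. In a wedge with $\alpha<\pi$, the event $A$ is exactly the event that $T<\infty$ and $(X_T,Y_T)$ is asymmetric. So the following theorem completes the classification for all convex polygonal domains. By a half-strip we mean a set congruent to $(0,\infty)\times(0,l)$.

\begin{theorem}\label{main}
Let $D\subset\R^2$ be a convex polygonal domain, bounded or not, with at least three edges. Let $x,y\in D$ be distinct points with mirror $M$. Then
\begin{equation}\label{goal}
\P_{x,y}\big(T<\infty,\ \rho(X_T,Y_T)<1\big)>0
\end{equation}
unless one of the following holds:
\begin{enumerate}
\item[(a)] $M$ is an axis of symmetry of $D$;
\item[(b)] $D$ is a rectangle or a half-strip, and $M$ is parallel to one of its sides.
\end{enumerate}
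In cases (a) and (b), a.s., the coupling never visits an asymmetric pair.
\end{theorem}

\begin{remark}
The probability in \eqref{goal} is never $1$. With positive probability the processes stay close to the segment $[x,y]$ and meet before touching the boundary.
\end{remark}

\begin{proof}[Proof of Theorem \ref{main}]
In case (a), $Y_t=\calS_MX_t$ solves \eqref{sde}, so only symmetric pairs are visited. In case (b), use coordinates parallel to the sides. The solution of \eqref{sde} has $X$ and $Y$ equal in the coordinate along $M$, while their other coordinates are mirror coupled in an interval or a half-line. If both points are in $\Gamma$, they are on the same edge, or directly opposite each other on parallel edges. Such pairs are symmetric.

For the converse, call every line meeting $D$ a mirror. A mirror is a \emph{target} if it is the mirror of a pair in $\Sigma$ with $0<\rho<1$. It is \emph{good} if finitely many pushes at active points (possibly none), each stopped while the free point is in $D$, take it to a target. Otherwise it is \emph{bad}. By Lemma \ref{route}, \eqref{goal} holds if $M$ is good.

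For a target, the image of one edge crosses another edge transversally, so targets form an open set. Being active is an open condition, and a push at a given point for a given time depends continuously on the mirror. Hence good mirrors form an open set. Consequently,
\begin{equation}\label{closed}
\text{a push takes a bad mirror to a bad mirror,}
\end{equation}
even if it is continued until the free point reaches $\prt D$.

Let $\calB$ be the set of bad mirrors that are not axes of symmetry. We must show that every member of $\calB$ satisfies (b). Note that a mirror has an active point if and only if it is not an axis of symmetry. Indeed, if there is no active point then $D$ misses $\prt(\calS D)$; so $D\subset\calS D$ by connectedness, and $D=\calS D$.

We say that a mirror \emph{matches} two distinct edges $e,e'$ if $\calS\ell_e=\ell_{e'}$ and $\calS z\in e'$ for some $z\in e$. By convexity, this is equivalent to $\rho(z,\calS z)=1$ for some $z\in e$ with $\calS z\in e'$. The mirror then passes through $o=\ell_e\cap\ell_{e'}$. Here and below, parallel lines meet at a point at infinity. By convexity, no point, finite or infinite, lies on more than two of the lines $\ell_e$.

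\medskip\noindent
\emph{Step 1}.
We show that if $M_0$ matches $e$ and $e'$, then every mirror $M$ that is sufficiently close to $M_0$ and does not pass through $o$ is good.

Take $z\in e$ with $z'=\calS_{M_0}z\in e'$. For pairs near $(z,z')$, the vector $R\n(z)$ is close to $\n(z')$. Let $w=\calS_Mz$, a point near $z'$.

If $w\in D$, push at $z$. The free point has velocity close to $-\n(z')$, so it reaches $e'$ near $z'$. If $w\in e'$, do nothing. If $w\notin\ol D$, then $z''=w+tR\n(z)\in e'$ for a small $t>0$, and $\calS_Mz''=z+t\n(z)\in D$. In this case push at $z''$ until the free point reaches $e$ near $z$.

In all three cases we obtain the mirror $M'$ of a pair in $e\times e'$ close to $(z,z')$, so $\rho>0$ for this pair. The mirror $M'$ shares with $M$ a point of $\ell_e$ or $\ell_{e'}$, and this point is not $o$. So $M'$ does not pass through $o$, and $\rho<1$. Thus $M'$ is a target, and $M$ is good by \eqref{closed}.

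\medskip\noindent
\emph{Step 2}.
We show that every $M\in\calB$ has the following properties.
\begin{enumerate}
\item[(P1)] $M$ does not match any two edges.
\item[(P2)] $M$ contains no vertex.
\item[(P3)] If $M$ is turned about an end of its chord until it is perpendicular to the edge there, then all its positions, including the last, are in $\calB$.
\end{enumerate}

Suppose that a mirror which is not an axis of symmetry matches $e$ and $e'$. It has an active point $z$. This point is not on $e$ or $e'$, so the line of its edge does not pass through $o$. A short push at $z$ moves the mirror off $o$, and Step 1 shows that it is good. This proves (P1).

Suppose that $M\in\calB$ contains a vertex $v$. The bisector $M_0$ of the angle at $v$ matches the two edges at $v$, so $M\ne M_0$. Turning $M$ about $v$, we obtain bad mirrors $M_1\ne M_0$ through $v$, arbitrarily close to $M_0$. So $M_0$ is bad, and by (P1) it is an axis of symmetry. Let $f$ be an edge that does not end at $v$. If $M_0$ matches $f$ with another edge, their lines meet at a point of $M_0$ other than $v$. The mirrors $M_1$ avoid that point, so those near $M_0$ are good by Step 1. Otherwise $M_0$ crosses $f$ perpendicularly, and $M_1$ crosses $f$ obliquely. Turning $M_1$ slightly about its end on $f$ moves it off $v$, and Step 1 applies to the two edges at $v$. Either way we have a contradiction, so (P2) holds.

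By (P2), an end $h$ of the chord lies on an edge $I$. All positions in (P3) are bad by \eqref{closed}. An axis of symmetry through $h$ must be perpendicular to $I$, so only the last position $M^*\ne M$ could be one. It would then match two edges, since not all edges are perpendicular to it. Their lines would meet at a point of $M^*$ other than $h$. The positions just before $M^*$ avoid that point and would be good by Step 1. This proves (P3).

\medskip\noindent
\emph{Step 3}.
We show that if $M\in\calB$ and $z,z'$ are active points on opposite sides of $M$, then
\begin{equation}\label{sign}
\n(z)\cdot R\,\n(z')\le0 .
\end{equation}

Take $M$ as the horizontal axis, with $z$ above it. The set $K=\ol D\cap\calS\ol D$ is convex and symmetric about $M$, and it contains no line. So it is the region between the graphs of $k$ and $-k$, where $k\ge0$ is a piecewise linear concave function on the chord. The midpoints of $[z,\calS z]$ and $[z',\calS z']$ are in $D$. Hence $z$ and $\calS z'$ lie on the graph of $k$, above interior points of the chord. The inward normals of $K$ at these points are $\n(z)$ and $R\n(z')$.

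Suppose that \eqref{sign} fails. The edges containing $z$ and $z'$ are not both horizontal. Otherwise $z$ and $\calS z'$ would both be highest points of $K$, and $\calS z'\in D$ would lie on the line of an edge. So we can push at one of them with a finite hinge $h$. During the push, the image of each vertex $v\ne h$ moves along a circle, which meets $\prt D$ in a finite set. After a suitable short push we may therefore assume that no vertex off $M$ has its image on $\prt D$. The points $z,z'$ are still active and on opposite sides, $M$ is still in $\calB$, and \eqref{sign} still fails.

The arc of the graph from $z$ to $\calS z'$ starts in $\prt D\setminus\prt(\calS D)$, ends in $\prt(\calS D)\setminus\prt D$, and is covered by these two closed boundaries. So it contains a point $a\notin M$ belonging to both. Neither $a$ nor $\calS a$ is a vertex. By (P1), and because the graph has no vertical pieces, $\n(a)\ne R\n(\calS a)$. These two vectors are thus the normals of the two pieces of the graph that meet at $a$. By concavity, the angle between them is at most the angle between $\n(z)$ and $R\n(z')$, which is acute. So $0<\rho(a,\calS a)<1$ and $M$ is a target, a contradiction.

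\medskip\noindent
\emph{Step 4}.
Let $M\in\calB$ cross an edge $I$ perpendicularly, and let $\n_I$ be the inward normal on $I$. We show that
\begin{equation}\label{perp}
\n(z)\cdot\n_I\le0\quad\text{for every active point $z$,}
\end{equation}
and that $K$ is a closed rectangle or a closed half-strip.

Take $M$ horizontal and $\n_I=(1,0)$. Suppose that \eqref{perp} fails for an active point $z$, say above $M$. The edge containing $z$ has positive slope, so its hinge is to the left of $I$. A short push at $z$ gives the mirror a small negative slope. The points $z'\in I$ just below the new mirror are active, $z$ is still active, and $R\n(z')$ is close to $\n_I$. This contradicts \eqref{sign}, and \eqref{perp} is proved.

By (P1), all but finitely many points of the graph of $k$ are active points or images of active points. So \eqref{perp} says that $k$ is non-increasing. If the chord is a ray, then $k$ is constant, being concave and non-negative. If the chord ends on an edge $J$ parallel to $I$, then \eqref{perp} applied to $J$ shows that $k$ is constant.

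It remains to exclude the case when the chord ends on an edge $J$ that is not parallel to $I$. Then $D$ lies in a sector bounded by $\ell_I$ and $\ell_J$. Its angle $\alpha$ is less than $\pi/2$, because a perpendicular to one side meets the other. Turn $M$ about its end on $J$ until it is perpendicular to $J$, then about its end on $I$ until it is perpendicular to $I$, and so on. All positions are in $\calB$ by (P3) and cut the sector in bounded segments. By (P2), their chords continue to end on $I$ and $J$. Each turn multiplies the distance of the mirror from the apex of the sector by $1/\cos\alpha$. Hence $I$ and $J$ are unbounded, and $\calB$ contains arbitrarily distant mirrors perpendicular to either of them.

Since $D$ has at least three edges, the finite endpoints of $I$ and $J$ are distinct vertices. The exterior angles of $D$ add up to $\pi-\alpha$, so one of these two is acute. Say it is the one between $I$ and its neighbor $f$. Then $\n(z)\cdot\n_I>0$ for $z\in f$. The image of $z$ in a distant mirror perpendicular to $I$ is a translate of $z$ in the direction in which $I$ goes to infinity, and so it lies in $D$. Thus $z$ is active, which contradicts \eqref{perp}.

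\medskip\noindent
\emph{Step 5}.
We show that if $\calB\ne\emptyset$ then $D$ is a rectangle or a half-strip.

The domain contains no line, so every chord has an end. By (P3), some $M\in\calB$ crosses an edge $I$ perpendicularly. By Step 4, $K$ is a rectangle or a half-strip whose vertical sides lie on supporting lines of $D$. One of its horizontal sides contains an active point $z$, and that side is the closure of the edge $e\ni z$.

Push at $z$ for as long as the free point stays in $D$. The mirror is translated. It stays in $\calB$, because $z$ stays active, and by (P2) it keeps crossing the same edges. By Step 4, each of the corresponding sets $K$ is the convex hull of $\ol e\cup\calS\ol e$. Let $K^*\subset\ol D$ be the closure of their increasing union. If the free point reaches $\prt D$, it does so at a relative interior point of the side of $K^*$ opposite to $e$, so that side lies on a supporting line of $D$. If it does not, $K^*$ has no such side. In both cases every side of $K^*$ lies on a supporting line, so $\ol D=K^*$. Thus $D$ is a rectangle, a half-strip or a quadrant, and a quadrant has only two edges.

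\medskip\noindent
\emph{Step 6}.
Finally, let $D$ be a rectangle or a half-strip, and suppose that $M\in\calB$ is not parallel to a side. Its chord is bounded, and it has an end on an edge $I$ that has a parallel edge $J$. Turn $M$ about this end to the perpendicular position $M^*$. By (P3) and (P2), $M^*\in\calB$ and $M^*$ crosses $I$ and $J$. It has an active point $z$, necessarily on an edge perpendicular to $I$.

Let $M_1\in\calB$ be a position just before $M^*$. The point $z$ is active for $M_1$, and $M_1$ crosses $I$ and $J$ obliquely. At one of the two ends of its chord, the smaller angle is on the side of $M_1$ that does not contain $z$. So there is an active point $z'\in I\cup J$ on that side. Let $m$ be the unit normal of $M_1$ pointing to the side of $z$. Since $\calS z,\calS z'\in D$, we have $\n(z)\cdot m<0<\n(z')\cdot m$. Also $\n(z)\cdot\n(z')=0$. Therefore
\[
\n(z)\cdot R\,\n(z')=-2(\n(z)\cdot m)(\n(z')\cdot m)>0,
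\]
contrary to \eqref{sign}. Hence every member of $\calB$ satisfies (b).
\end{proof}

\end{document}
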